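\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Sharp Brownian approximation of dynamical systems]{Sharp Wasserstein error bounds for Brownian approximation of dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
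\maketitle

\begin{abstract}
We prove error bounds of Koml\'os--Major--Tusn\'ady type in the functional central limit theorem for bounded processes with uniformly linear growth of variance. Under a functional correlation bound with rate $n^{1-p}$, for any $p>2$, the Wasserstein-$q$ error in the uniform norm is $O(N^{1/p-1/2})$ for all $q<p$. This order is optimal. Under an exponential bound, the error is $N^{-1/2}$ up to a power of $\log N$. We also obtain the rate $O(N^{-1/2})$ for all test functions in Barbour's smooth class when $p>3$. Applications include intermittent maps and dispersing billiards.
\end{abstract}

\section{Introduction}

By the functional central limit theorem (FCLT), the rescaled partial sum process $W_N$ of $N$ centered i.i.d.\ variables with unit variance converges in law to a standard Brownian motion $Z$. The accuracy of this approximation is well understood. The two processes can be coupled at uniform distance $O(N^{1/p-1/2})$ if the summands have $p>2$ moments, and $O(N^{-1/2}\log N)$ if they have exponential moments \cite{KMT,Sa}.

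For chaotic dynamical systems, Lepp\"anen, Nakajima and Nakano \cite{LNN} obtained
\[
|\E g(W_N)-\E g(Z)|=O(N^{-1/2})
\]
by Barbour's version of Stein's method \cite{B90}. They assume linear growth of variance and a functional correlation bound, a condition originating in \cite{L17}, with a rate $R$ such that $\sum nR(n)<\infty$. Their test function $g$ must have a Lipschitz second derivative and satisfy a further condition, \eqref{eq:smooth} below. This excludes $g(w)=\sup_t w(t)$, and even $g(w)=w(s)w(t)$.

Lipschitz test functions lead to Wasserstein metrics, where the known rates are much slower. Following the Prokhorov bounds in \cite{AM}, Liu and Wang \cite{LW} obtained rates approaching $N^{-1/4}$ by martingale methods. Dedecker, Merlev\`ede and Rio \cite{DMR} reached $N^{-1/4}(\log N)^{1/4}$ in the Wasserstein-2 metric. Under functional correlation bounds, Fleming-V\'azquez \cite{F25} and Fleming-V\'azquez and Wang \cite{FW} obtained rates that approach $N^{-1/4}$ as the mixing rate improves. In the remarks after \cite[Theorem 2.4]{FW}, going beyond $N^{-1/4}$ is stated as an open problem, even for stationary systems. Almost sure rates beyond this barrier are known for Young towers \cite{CDKM}. They rest on the method of \cite{BLW}, which represents the process as a function of independent variables.

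We solve this problem using only the functional correlation bound of \cite{LNN} and a uniform form of linear variance growth. For $R(n)=n^{1-p}$ we obtain the rate $N^{1/p-1/2}$ for every $p>2$, without logarithmic loss, and we prove a matching lower bound. For exponential $R$, Lipschitz test functions enjoy the rate of \cite{LNN} up to a power of $\log N$. We also remove condition \eqref{eq:smooth} from the main theorem of \cite{LNN} at no cost in the rate.

Our method is to expand the path in Schauder functions and rotate each coefficient into an independent Gaussian, at an angular speed inversely proportional to the height of its Schauder function. After time $r$, the noise introduced on all scales together masks a single summand up to an error of order $\sqrt{\log N}/r$. A cumulant expansion then shows that the law moves at speed roughly $1/r$, whose integral is only logarithmic.

Several ingredients come from earlier work. Barbour \cite{B90} ran Ornstein--Uhlenbeck processes on the Schauder coefficients, all at the same speed. Bounding a transport distance by the velocity of such a flow goes back to Otto and Villani \cite{OV}, and Bonis \cite{Bo} estimated this velocity with Hermite polynomials. Cumulant expansions of Stein's identity appear in \cite{B86} and, for mixing variables, in \cite{LA}. For independent summands, Stein's method and score bounds were combined with the dyadic scheme of \cite{KMT} in \cite{Ch,YA}. The new element here is the scale-dependent speed, which makes it unnecessary to condition on block sums.

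\subsection*{Structure of the paper}
Section \ref{sec:main} states the results and Section \ref{sec:appl} applies them. Section \ref{sec:fcb} collects consequences of the correlation bound, and Section \ref{sec:flow} constructs the interpolation. The Wasserstein bounds are proved in Section \ref{sec:proof}, and the bound in the smooth metric in Section \ref{sec:smooth}.

\section{Abstract theorems}\label{sec:main}

\subsection{Metrics and test functions}
Let $D$ be the space of c\`adl\`ag functions on $[0,1]$ with the uniform norm, and put $J_a(t)=1_{\{t\ge a\}}$. For random elements $U,V$ of a normed space, $\cW_q(U,V)$ is the infimum of $(\E\|U-V\|^q)^{1/q}$ over all couplings. Barbour's class $\sM$ consists of the twice Fr\'echet differentiable $g:D\to\R$ for which
\[
\|g\|_\sM=\sum_{k=0}^2\sup_w\frac{\|g^{(k)}(w)\|}{1+\|w\|_\infty^{3-k}}+\Lip(g'')<\infty.
\]
The additional condition imposed in \cite{LNN} is
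\begin{equation}\label{eq:smooth}
\sup_w|g''(w)[J_r,J_s-J_t]|\le C_0\|g\|_\sM|t-s|^{1/2}\qquad(r,s,t\in[0,1]).
\end{equation}

\subsection{Functional correlation bound}
Let $X=(X_0,\dots,X_{N-1})$ be centered random variables with $|X_n|\le1$. For $F:[-1,1]^k\to\R$, let $[F]_i$ be its Lipschitz constant in the $i$th variable, and set $\|F\|_\Lip=\|F\|_\infty+\max_i[F]_i$. Rate functions $R$ are nonincreasing, with $R(0)=1$.

\begin{defn}
Let $X'$ be an independent copy of $X$. The functional correlation bound holds with rate $R$ and constant $C_*$ if
\begin{equation}\label{eq:fcb}
|\E F(X_{I_1},X_{I_2})-\E F(X_{I_1},X'_{I_2})|\le C_*\|F\|_\Lip R(d)\tag{FCB}
\end{equation}
for all $F$ and all index sets with $d=\min I_2-\max I_1>0$. The \emph{weak} bound is the same condition with $\sum_i[F]_i$ in place of $\max_i[F]_i$.
\end{defn}

Condition \eqref{eq:fcb} is the hypothesis of \cite{LNN}, while the weak bound is the form used in \cite{F22,F25,FW}. Any bounded absolutely regular sequence satisfies \eqref{eq:fcb} with $R$ given by its mixing coefficients. We also assume that, for some $c_*>0$ and $\ell\ge2$,
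\begin{equation}\label{eq:V}
\Var(X_a+\dots+X_{b-1})\ge c_*(b-a)\qquad\text{whenever } b-a\ge\ell.\tag{V}
\end{equation}

\subsection{Main results}
Let $N\ge\ell$. Following \cite{LNN}, put $\sigma_{ij}=\E X_iX_j$ and
\[
B_k=\sum_{i<k}\sum_{j<N}\sigma_{ij},\qquad B=B_N,\qquad W_N=B^{-1/2}\sum_{i<N}X_iJ_{B_i/B}.
\]
The constants below depend only on $R,C_*,c_*,\ell$ and the exponents in the statements.

\begin{thm}\label{thm:main}
Let $p>2$. Assume \eqref{eq:fcb} with $R(n)=n^{1-p}$, and \eqref{eq:V}. Then, for $1\le q<p$,
\[
\cW_q(W_N,Z)\le CN^{1/p-1/2}.
\]
In particular, $|\E g(W_N)-\E g(Z)|\le C\,\Lip(g)N^{1/p-1/2}$ for every measurable Lipschitz $g:D\to\R$.
\end{thm}

\begin{thm}\label{thm:fast}
Assume the weak bound and \eqref{eq:V}, and let $1\le q<\infty$.
\begin{itemize}
\item[(i)] If $R$ decays faster than every power, then $\cW_q(W_N,Z)\le CN^{-1/2+\ve}$ for every $\ve>0$.
\item[(ii)] If $R(n)=\exp(-cn^a)$ with $a,c>0$, then $\cW_q(W_N,Z)\le CN^{-1/2}(\log N)^{b}$, where $b$ depends only on $a$.
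\end{itemize}
\end{thm}

\begin{prop}\label{prop:lower}
Let $(X_n)_{n\ge0}$ be stationary and satisfy the hypotheses of Theorem \ref{thm:main} for all $N$. Suppose that, for some $c_0>0$ and all large $n$,
\begin{equation}\label{eq:runs}
\P(|X_0+\dots+X_{n-1}|\ge c_0n)\ge c_0n^{1-p}.
\end{equation}
Then $\liminf_N N^{1/2-1/p}\,\cW_1(W_N,Z)>0$.
\end{prop}

\begin{thm}\label{thm:smooth}
Under the hypotheses of Theorem \ref{thm:main}, every $g\in\sM$ satisfies
\[
|\E g(W_N)-\E g(Z)|\le C\|g\|_\sM N^{-1/2}\sum_{m=1}^Nm^{2-p}.
\]
\end{thm}

For $p>3$ this is $O(N^{-1/2})$. For bounded i.i.d.\ variables it removes the factor $\sqrt{\log N}$ from Barbour's bound \cite{B90}.

\begin{remark}[Stationary processes]
Here \eqref{eq:V} holds as soon as $\Sigma=\sigma_{00}+2\sum_{n\ge1}\sigma_{0n}>0$. Moreover, $|B_k-k\Sigma|\le C\sum_d\min(d,N)R(d)$. By the modulus of continuity of $Z$, Theorems \ref{thm:main} and \ref{thm:fast} therefore also hold for the process $(N\Sigma)^{-1/2}\sum_{i<\lfloor Nt\rfloor}X_i$. For the first theorem this uses
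\begin{equation}\label{eq:room}
(3-p)_+/2<1/p\qquad(p>2).
\end{equation}
\end{remark}

\begin{remark}[Larger $q$]
Lemma \ref{lem:FN} and \eqref{eq:clock} show that $\|W_N\|_\infty$ is bounded in $L^{2p-2}$. Interpolating with Theorem \ref{thm:main} gives $\cW_q(W_N,Z)=O(N^{1/2-(p-1)/q+\ve})$ for $p\le q<2p-2$. Under \eqref{eq:runs}, considering $W_N(1)$ gives a lower bound of order $N^{1/2-(p-1)/q}$. So the exponent is optimal on the whole range $q<2p-2$ in which convergence can be guaranteed.
\end{remark}

\begin{remark}[The variance condition]
For the process $W_N$ above, \eqref{eq:V} cannot be replaced by $B\ge cN$. Let $N$ be even, $\ve=N^{-2}$, and let $Y_n$ be independent signs. Up to a constant factor, take $X_n=Y_{n+1}-Y_n+\ve(-1)^nY_n$ for $n<N/2$ and $X_n=Y_{n+1}$ otherwise. Then $B\sim N/2$, and $B_k=(1-\ve)^2+\ve(-1)^k+(k-1)\ve^2$ for $0<k<N/2$. At the time $t=(1-\ve)^2/B\to0$, the process has collected $X_0$ and the odd terms with $k<N/2$, so $\Var\,W_N(t)\to1$.
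\end{remark}

We do not determine the best power of the logarithm in Theorem \ref{thm:fast}. We also do not treat polynomial rates under the weak bound, or the slower variance growth allowed in \cite{FW}.

\section{Applications}\label{sec:appl}

Observables are centered and rescaled so that $|X_n|\le1$. In the stationary examples we assume $\Sigma>0$.

\subsection{Pikovsky maps}
For $1<\gamma<2$, let $T$ be the odd map of $[-1,1]$ determined by
\[
x=\tfrac1{2\gamma}(1+Tx)^\gamma\quad(0<x\le\tfrac1{2\gamma}),\qquad x=Tx+\tfrac1{2\gamma}(1-Tx)^\gamma\quad(\tfrac1{2\gamma}\le x\le1).
\]
It preserves normalized Lebesgue measure. Let $X_n=f\circ T^n$ with $f$ Lipschitz.

\begin{thm}
For $1\le q<\gamma/(\gamma-1)$ we have $\cW_q(W_N,Z)=O(N^{1/2-1/\gamma})$. If $f(1)\ne0$, then $\cW_q(W_N,Z)\asymp N^{1/2-1/\gamma}$.
\end{thm}

\begin{proof}
By \cite[Lemma 3.1]{LNN}, \eqref{eq:fcb} holds with $R(n)=n^{-1/(\gamma-1)}$, so Theorem \ref{thm:main} applies with $p=\gamma/(\gamma-1)$. The successive right preimages $1-z_n$ of a point $1-z_0$ near $1$ satisfy $z_{n+1}=z_n-z_n^\gamma/(2\gamma)$. Hence $z_n\asymp n^{1-p}$. Points of $[1-z_n,1]$ remain in $[1-z_0,1]$ for $n$ steps. If $f(1)\neq0$ and $z_0$ is small, this gives \eqref{eq:runs}.
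\end{proof}

For comparison, the bound in \cite{LNN} tends to zero only for $\gamma<5/3$.

\subsection{Liverani--Saussol--Vaienti maps}
Consider compositions of these maps with parameters at most $\alpha<1/2$, in the setting of \cite[Section 3.2]{LNN}. By \cite{L17}, \eqref{eq:fcb} holds with rate $n^{1-p}$ for every $p<1/\alpha$. Under \eqref{eq:V}, and in particular for a single map, we obtain $\cW_q(W_N,Z)=O(N^{\alpha-1/2+\ve})$ for $q<1/\alpha$. For a single map this improves the exponent of \cite{DMR} whenever $\alpha<1/4$.

\subsection{Dispersing billiards and Young towers}
For H\"older observables of finite horizon dispersing billiards, \eqref{eq:fcb} holds with an exponential rate \cite{LS}; see also \cite[Section 3.4]{LNN}. Thus $\cW_q(W_N,Z)=O(N^{-1/2}(\log N)^b)$ for all $q$. For H\"older observables of any mixing map modeled by a Young tower with superpolynomial tails, the weak bound holds with every polynomial rate \cite[Theorem 2.3]{F22}. Theorem \ref{thm:fast} then gives $O(N^{-1/2+\ve})$, in place of the rate $O(N^{-1/4+\ve})$ in \cite{F25}.

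\section{Consequences of the functional correlation bound}\label{sec:fcb}

We write $\lesssim$ for inequality up to a constant independent of $N$, and we assume that $N$ is large. Applying \eqref{eq:fcb} repeatedly, groups of variables separated by gaps $d_1,d_2,\dots$ can be made independent at the cost
\begin{equation}\label{eq:multi}
C_*\|F\|_\Lip\sum_kR(d_k).
\end{equation}
Suppose that $P$ depends on the variables in an interval, and $Q$ on variables at distance at least $d$ from it. Separate the three groups and then rejoin the outer two. This gives
\begin{equation}\label{eq:cov}
|\Cov(P,Q)|\le3C_*\|P\|_\Lip\|Q\|_\Lip R(d).
\end{equation}
Under the weak bound these estimates hold with $NC_*$ in place of $C_*$. In both cases $|\sigma_{ij}|\lesssim R(|i-j|)$.

For an interval $J$ of indices, let $\osc(J)$ be the maximum of $|\sum_{i\in J'}X_i|$ over subintervals $J'\subset J$. The next lemma is a Fuk--Nagaev inequality, proved along the lines of \cite[Chapter 6]{Rio}.

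\begin{lem}\label{lem:FN}
Assume \eqref{eq:fcb} with $R(n)=n^{1-p}$, and let $|J|=n$. For $s\ge1$ and $y>0$,
\[
\P(\osc(J)>y)\le C_s(n/y^2)^s+C_sny^{-p}.
\]
Consequently, for each $\ve>0$, this probability is $\lesssim ny^{-p}$ when $y\gtrsim n^{1/2+\ve}$.
\end{lem}

\begin{proof}
We may assume $y\ge10s$. Cut $J$ into blocks of length $d=\lfloor y/(10s)\rfloor$, the last possibly shorter. If $\osc(J)>y$, then the maximal absolute partial sum $M$ of either the even or the odd block sums exceeds $y/5$. Apply \eqref{eq:multi} to a $1$-Lipschitz function of $M$ that lies between $1_{\{M>y/5\}}$ and $1_{\{M>y/10\}}$. This makes the blocks independent at the cost $C(n/d)R(d)\lesssim ny^{-p}$. The block sums are bounded by $d$ and have total variance $O(n)$. Bennett's maximal inequality bounds the remaining probability by $2(Cn/(yd))^{y/(10d)}$, and the exponent is at least $s$.
\end{proof}

Let $\kappa$ denote the joint cumulant. It is a polynomial in the joint moments, and it vanishes when its arguments split into two independent groups. It is at most $n^{2n}$ in absolute value for $n$ arguments bounded by one. Splitting the indices at their largest gap $d$, \eqref{eq:fcb} gives $|\kappa(X_i,X_{j_1},\dots,X_{j_k})|\le C_kR(d)$. Hence, for an interval $\Lambda\ni i$,
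\begin{equation}\label{eq:cum}
\sum_{j\in\Lambda^k}|\kappa(X_i,X_{j_1},\dots,X_{j_k})|\le C_k\sum_{d\le|\Lambda|}(1+d)^{k-1}R(d).
\end{equation}

For the next lemma, divide the indices into consecutive blocks, each of length at least $w$. Let $V_j$ be a centered function of the variables in block $j$, with $|V_j|\le1$ and $\|V_j\|_\Lip\le2$. Given a block $i$ and integers $K,m\ge1$, put
\[
\Lambda_i=\{j:|j-i|\le(K+1)m\},\qquad\lambda=2(K+1)m+1.
\]
Let $V=(V_j)_{j\in\Lambda_i}$, and let $X^{\rm out}$ denote the variables in the other blocks. We write $\hat C_K$ for any constant of the form $(CK)^{CK}$.

\begin{lem}\label{lem:exp}
Assume \eqref{eq:fcb} and $\lambda\theta\le1$. Let $F(y,x)$ be smooth in $y\in\R^{\Lambda_i}$, with $\|\partial_{j_1}\cdots\partial_{j_k}F(y,\cdot)\|_\Lip\le2(k+1)!\,\theta^k$ for all $y$ and $0\le k\le K+1$. Then
\[
T(F):=\E V_iF(V,X^{\rm out})-\sum_{k=1}^K\frac1{k!}\sum_{j\in\Lambda_i^k}\kappa(V_i,V_{j_1},\dots,V_{j_k})\,\E\,\partial_{j_1}\cdots\partial_{j_k}F(V,X^{\rm out})
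\]
satisfies $|T(F)|\le\hat C_K\big(R(mw)+(\lambda\theta)^{K+1}\big)$.
\end{lem}

\begin{proof}
Expand $F$ in $y$ at $0$ to order $K$. On the unit cube, the derivatives of order $k\le K$ of the remainder are at most $2(K+2)!\,\lambda^{K+1-k}\theta^{K+1}$. So the remainder contributes at most $\hat C_K(\lambda\theta)^{K+1}$ to $T(F)$.

The Taylor polynomial is a sum, over $n\le K$ and $j\in\Lambda_i^n$, of terms $F_0=y_{j_1}\cdots y_{j_n}\Psi(x)$ with $\|\Psi\|_\Lip\le2(n+1)\theta^n$. Since $\lambda\theta\le1$, it suffices to prove that $|T(F_0)|\le\hat C_K\|\Psi\|_\Lip R(mw)$. For $S\subset[n]=\{1,\dots,n\}$, write $V_S=\prod_{s\in S}V_{j_s}$ and $\kappa_S=\kappa(V_i,(V_{j_s})_{s\in S})$, so that $\kappa_\emptyset=0$. Then
\begin{equation}\label{eq:T}
T(F_0)=\E[V_iV_{[n]}\Psi]-\sum_{S\subset[n]}\kappa_S\,\E[V_{[n]\setminus S}\Psi].
\end{equation}
One of the $K+1$ sets $\{j:am<|j-i|\le(a+1)m\}$, $0\le a\le K$, contains none of the $j_s$. Call the blocks with $|j-i|\le am$ inner, and those with $|j-i|>(a+1)m$ outer. Write out the cumulants in \eqref{eq:T} in terms of moments, and use \eqref{eq:cov} to factor every expectation into an inner and an outer part. The total error is at most $\hat C_K\|\Psi\|_\Lip R(mw)$.

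What remains is the value of \eqref{eq:T} when the inner blocks are independent of the outer ones. Let $S_0$ be the set of $s$ for which $j_s$ is inner. Now $\kappa_S=0$ unless $S\subset S_0$, so this value is
\[
\E[V_{[n]\setminus S_0}\Psi]\Big(\E[V_iV_{S_0}]-\sum_{S\subset S_0}\kappa_S\,\E V_{S_0\setminus S}\Big).
\]
The bracket vanishes by the moment--cumulant formula.
\end{proof}

\section{A multiscale Gaussian interpolation}\label{sec:flow}

\subsection{Haar coefficients}
The difference between $B_b-B_a$ and $\Var(\sum_{a\le i<b}X_i)$ is $\lesssim\sum_d\min(d,b-a)R(d)=o(b-a)$. By \eqref{eq:V}, there are integers $0=a_0<a_1<\dots<a_n=N$ with $a_{k+1}-a_k\lesssim1$ and $B_{a_{k+1}}-B_{a_k}\asymp1$. Interpolate $i\mapsto B_i$ linearly between these integers, call the result $t_i$, and put $S(t)=\sum_{t_i<t}X_i$. Then $t_0=0$, $t_N=B\asymp N$, and
\begin{equation}\label{eq:clock}
t_{i+1}-t_i\asymp1,\qquad|t_i-B_i|\lesssim1,\qquad\sup_{t\le B}|\sqrt B\,W_N(t/B)-S(t)|\lesssim1.
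\end{equation}
It thus suffices to compare $S$ with Brownian motion on $[0,B]$.

Dyadic intervals will be the half-open intervals $[kL,(k+1)L)\subset[0,B)$ with $L=2^{-j}B$. Fix such a length $v\ge1$, and call the dyadic intervals of length $v$ \emph{cells}. Let $\cH$ consist of the dyadic intervals longer than $v$, together with a second copy $*$ of $[0,B)$. Let $h_I$ be the $L^2$-normalized Haar function of $I$, with $h_*=B^{-1/2}$. Equip $\R^\cH$ with the norm
\begin{equation}\label{eq:norm}
\|y\|_\star=\sup_t\Big|\sum_Iy_I\int_0^th_I\Big|\lesssim\log N\,\max_I|I|^{1/2}|y_I|.
\end{equation}
Let $\xi_I=\sum_ih_I(t_i)X_i$, and let $G=(G_I)$ be a standard Gaussian vector independent of $X$. Under the map $y\mapsto\sum y_I\int_0^\cdot h_I$, the vectors $\xi$ and $G$ give the linear interpolations of $S$ and of a Brownian motion at the endpoints of the cells. Put $\osc(I)=\osc(\{i:t_i\in I\})$ and $O_L=\max_{|I|=L}\osc(I)$. Then
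\begin{equation}\label{eq:reduce}
\sqrt N\,\cW_q(W_N,Z)\lesssim\cW_q(\xi,G)+\|O_v\|_q+\sqrt{v\log N}.
\end{equation}

\subsection{The flow}
For $r>0$ put
\[
\phi_I=\phi_I(r)=\min\{\pi/2,\;r|I|^{-1/2}\}.
\]
Call $I$ \emph{active} at time $r$ if $\phi_I<\pi/2$, that is, if $|I|>(2r/\pi)^2$. There are $O(N/r^2)$ active intervals, and none at time $r_\infty=\frac\pi2\sqrt B$. Given bounded random vectors $\xi',\zeta$ that are functions of $X$, define
\begin{gather*}
Y_I(r)=\xi'_I\cos\phi_I+G_I\sin\phi_I+\zeta_I,\qquad\Gamma_I=\xi'_I\sin\phi_I-G_I\cos\phi_I,\\
\Delta(r)=\max_I\big|\E[\Gamma_I\mid Y(r)]\big|.
\end{gather*}
Maxima and sums involving $\Gamma_I$, or the variables $M_I$ below, are always over active $I$. Unless stated otherwise, $\xi'=\xi$ and $\zeta=0$, so that $Y(r_\infty)=G$.

\begin{lem}\label{lem:flow}
For $0<a<b$ we have $\cW_q(Y(a),Y(b))\lesssim\log N\int_a^b\|\Delta(r)\|_q\,dr$.
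\end{lem}

\begin{proof}
We have $\dot Y_I=-|I|^{-1/2}\Gamma_I$ for active $I$, and $\dot Y_I=0$ otherwise. By the chain rule, the laws of $Y(r)$ solve the continuity equation with the square integrable velocity $u_r(y)=\E[\dot Y(r)\mid Y(r)=y]$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, they are the marginals of a random integral curve of $u$. Its endpoints give a coupling. Now apply Minkowski's inequality, noting that $\|u_r(Y(r))\|_\star\lesssim\Delta(r)\log N$ by \eqref{eq:norm}.
\end{proof}

We will split $\Gamma_I$ into a main term $M_I$ and a remainder whose conditional expectation is small in $L^1$. Put $\Delta_0=\sum_I|\E[\Gamma_I-M_I\mid Y]|$. Then
\begin{equation}\label{eq:split0}
\Delta\le\E[\max|M_I|\mid Y]+\Delta_0.
\end{equation}
For $T\ge1$ we also have $\Delta\le T+\E[(\max|\Gamma_I|-T)_+\mid Y]$. Using the first bound where $\Delta_0\le T$ and the second elsewhere,
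\begin{equation}\label{eq:split}
\|\Delta\|_q\le\big\|\max|M_I|\big\|_q+\big\|(\max|\Gamma_I|-T)_+\big\|_q+T\|\Delta_0\|_1^{1/q}.
\end{equation}
Note that $\|\max|M_I|\|_q\lesssim N^{1/s}\max\|M_I\|_s$ for $s\ge q$.

\subsection{Integration by parts}
Define
\[
e_r(t)=(h_I(t)\cos\phi_I)_{I\in\cH},\qquad\eta(t)=\sum_Ih_I(t)\,G_I\cot\phi_I.
\]
Since $|h_I|\cot\phi_I\le1/r$ and each $t$ lies in $O(\log N)$ intervals,
\[
\|\eta(t)\|_2\le\omega:=C\sqrt{\log N}/r.
\]
Orthonormality gives $\int h_I\eta=G_I\cot\phi_I$.

Let $\Phi:\R^\cH\to[-1,1]$ be Borel, and put $\Phi_r(z)=\E\Phi(z+G\sin\phi)$, with products taken coordinatewise. Shifting $z$ by $e_r(t)$ amounts to shifting $G$ by $(h_I(t)\cot\phi_I)_I$. Gaussian integration by parts therefore gives
\begin{equation}\label{eq:ibp}
\partial_{e_r(u_1)}\cdots\partial_{e_r(u_k)}\Phi_r(z)=\E\big[\Phi(z+G\sin\phi)H(u_1,\dots,u_k)\big],
\end{equation}
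where $H$ is the Wick product of $\eta(u_1),\dots,\eta(u_k)$. We have $\|H\|_2\le\sqrt{k!}\,\omega^k$ and, by hypercontractivity, $\|H\|_s\le(sk)^{k/2}\omega^k$ for $s\ge2$; see \cite[Chapters 3 and 5]{J}. In particular, the derivative in \eqref{eq:ibp} is at most $\sqrt{k!}\,\omega^k$ in absolute value. This bound persists if some directions $e_r(u)$ are replaced by $e_{r'}(u)$ with $r'\ge r$, because the coordinates of the shift only decrease in size.

\begin{prop}\label{prop:vel}
Assume \eqref{eq:fcb}, and define $\Lambda_i$ and $\lambda$ using blocks of length one. Suppose that $\lambda\omega\le1$. Let $\mathfrak K_k$ be the maximum over $i$ of the left side of \eqref{eq:cum} with $\Lambda=\Lambda_i$. There are random variables $M_I$ such that, for $s\ge2$,
\begin{align}
\|\Delta_0\|_1&\le\hat C_K\,Nr^{-1}\big(R(m)+(\lambda\omega)^{K+1}\big),\label{eq:rem}\\
\|M_I\|_s&\lesssim\sqrt s\,r\omega\Big(r^{-2}\sum_{d\le\lambda}(1+d)R(d)+\sum_{d>m}R(d)\Big)+r\sum_{k=2}^K(sk)^{k/2}\omega^k\mathfrak K_k.\label{eq:mainterm}
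\end{align}
Under the weak bound, the same holds with $NR(m)$ in place of $R(m)$ in \eqref{eq:rem}.
\end{prop}

\begin{proof}
Put
\[
M_I=\sin\phi_I\sum_ih_I(t_i)\sum_{k=1}^K\frac1{k!}\sum_{j\in\Lambda_i^k}\kappa(X_i,X_{j_1},\dots,X_{j_k})H(t_{j_1},\dots,t_{j_k})-G_I\cos\phi_I,
\]
and note that $\sin\phi_I\sum_i|h_I(t_i)|\lesssim r$. For each $i$, apply Lemma \ref{lem:exp} to the function $\Phi_r(\sum_jx_je_r(t_j))$, with $\theta=\omega$. By \eqref{eq:ibp},
\[
|\E[(\Gamma_I-M_I)\Phi(Y)]|\le\hat C_K\,r\big(R(m)+(\lambda\omega)^{K+1}\big).
\]
Taking the supremum over $\Phi$ and summing over $I$ gives \eqref{eq:rem}.

The terms of $M_I$ with $k\ge2$ yield the last sum in \eqref{eq:mainterm}. The rest of $M_I$ is
\[
\sin\phi_I\Big(\sum_ih_I(t_i)\sum_{j\in\Lambda_i}\sigma_{ij}\eta(t_j)-\int h_I\eta\Big).
\]
Let $u\gtrsim r^2$ be half the length of the shortest active interval. Both $h_I$ and $\eta$ are constant on each dyadic interval $Q$ of length $u$. By \eqref{eq:clock}, $\sum_{t_i\in Q}\sum_j\sigma_{ij}=u+O(1)$. At most $2d$ pairs with $|i-j|=d$ have $t_i\in Q$ and $t_j\notin Q$. Therefore
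\[
\Big\|\sum_{t_i\in Q}\sum_{j\in\Lambda_i}\sigma_{ij}\eta(t_j)-u\,\eta|_Q\Big\|_s\lesssim\sqrt s\,\omega\Big(\sum_{d\le\lambda}(1+d)R(d)+u\sum_{d>m}R(d)\Big).
\]
Sum over the $|I|/u$ intervals $Q\subset I$ and use $|h_I|\sin\phi_I\le r/|I|$.
\end{proof}

\section{Proofs of the Wasserstein bounds}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:fast}}
Take $v\in[1,2)$. Since $|\xi_I|\lesssim|I|^{1/2}$, we have $|\Gamma_I|\le Cr+|G_I|$. Also, \eqref{eq:norm} gives, for any $r_1\ge1$,
\[
\cW_q(\xi,Y(r_1))\lesssim r_1^2(\log N)^{3/2}.
\]
For $r_1\le r\le r_\infty$ we use Proposition \ref{prop:vel} and \eqref{eq:split} with $T=N$. The parameters are chosen as follows.
\begin{itemize}
\item[(i)] Take $m=\lceil N^\ve\rceil$ and $r_1=N^{2\ve}$, and let $K,s$ be large constants depending on $\ve,q$.
\item[(ii)] Take $K=s=\lceil\log N\rceil$, $m=\lceil(\log N)^{3/a}\rceil$ and $r_1=(\log N)^{b'}$, with $b'$ large.
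\end{itemize}
In both cases $\|\Delta_0\|_1\lesssim N^{-2q}$, so the last two terms of \eqref{eq:split} are $O(N^{-1})$. Since $\mathfrak K_k\le\lambda^k(k+1)^{2k+2}$, the $k$th term of the last sum in \eqref{eq:mainterm} is at most $(C\sqrt s\,K^4\lambda\omega)^k$, and the base is less than $1/2$. Hence
\[
\|\Delta(r)\|_q\lesssim N^{1/s}sK^8\lambda^2\,\frac{\log N}{r}+N^{-1}.
\]
Lemma \ref{lem:flow} and \eqref{eq:reduce} now bound $\sqrt N\,\cW_q(W_N,Z)$ by $O(N^{5\ve})$ in case (i), and by a power of $\log N$ in case (ii). \qed

\subsection{Proof of Theorem \ref{thm:main}}
Put $A=N^{1/p}$ and fix $q<q_1<q_2<p$. We use three small constants, chosen in this order: $\nu\le1/(p+2)$ depending on $p,q,q_1,q_2$, then $\delta$, then $\ve$. Set
\[
v\asymp A^{2-2\nu},\qquad r_0=AN^{-\delta},\qquad r_1=AN^\delta.
\]
Lemma \ref{lem:FN} gives $\P(O_L>y)\lesssim Ny^{-p}$ for $y\ge L^{1/2+\ve}$. Thus
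\begin{equation}\label{eq:OL}
\|O_L\|_{q_2}\lesssim L^{1/2+\ve}+A.
\end{equation}
By \eqref{eq:reduce}, it suffices to show that $\cW_q(\xi,G)\lesssim A$.

We have $|\Gamma_I|\le2r|I|^{-1}\osc(I)+|G_I|$, and $|I|/r\gtrsim|I|^{1/2}$ for active $I$. So Lemma \ref{lem:FN} gives, for $1\le r\le r_\infty$ and $y\ge N^\ve$,
\begin{equation}\label{eq:tail}
\P(\max|\Gamma_I|>y)\lesssim\sum_{I\text{ active}}|I|\,(y|I|/r)^{-p}+Ne^{-y^2/8}\lesssim\big(A/(ry)\big)^p.
\end{equation}

\medskip\noindent\textbf{Step 1: times $r\ge r_1$.}
Apply Proposition \ref{prop:vel} with $m=\lfloor rN^{-\ve}\rfloor$ and fixed $K\ge2p/\ve$, $s\ge\max(1/\ve,q,2)$. Then $\lambda\omega\le N^{-\ve/2}$ and $(\lambda\omega)^{K+1}\le R(m)$, whence
\[
\|\Delta_0\|_1\lesssim N^{(p-1)\ve}(A/r)^p.
\]
By \eqref{eq:cum}, $\mathfrak K_k\lesssim\lambda^{k-2}r^{(3-p)_+}\log N$ for $k\ge2$. Hence $\|M_I\|_s\lesssim N^{(p-1)\ve}(r^{-1}+r^{2-p})$. Using \eqref{eq:split} with $T=N^\ve$, and \eqref{eq:tail},
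\[
\|\Delta(r)\|_q\lesssim N^{p\ve}\big(r^{-1}+r^{2-p}+(A/r)^{p/q}\big).
\]
By Lemma \ref{lem:flow}, \eqref{eq:room} and $q<p$,
\begin{equation}\label{eq:step1}
\cW_q(Y(r_1),G)\lesssim N^{p\ve}(\log N)^2\big(N^{(3-p)_+/2}+AN^{-\delta(p/q-1)}\big)\lesssim A.
\end{equation}

At this point a direct comparison of $\xi$ with $Y(r_1)$ would lose a small power of $N$. The remaining steps avoid this loss by treating the few large cell sums separately.

\medskip\noindent\textbf{Step 2: truncation.}
Number the cells consecutively, and let $U_k$ be the sum of the $X_i$ with $t_i$ in cell $k$. Put $\tau_0=\lceil AN^{-2\delta}\rceil$ and $n_*=N^{2p\delta}$. By Lemma \ref{lem:FN}, $\P(|U_k|>y)\lesssim vy^{-p}$ for $y\ge\tau_0/2$. By averaging, there is an integer $\tau\in[\tau_0,2\tau_0)$ with
\begin{equation}\label{eq:tau}
\sum_k\P(|U_k|>\tau-1)\lesssim n_*,\qquad\sum_k\P(\tau<|U_k|\le\tau+1)\lesssim n_*/\tau.
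\end{equation}
Let $\psi(x)=x$ for $|x|\le\tau$ and $\psi(x)=0$ for $|x|\ge\tau+1$, with $\psi$ affine in between. Define
\[
U_k'=\psi(U_k)-\E\psi(U_k),\qquad U_k''=U_k-\psi(U_k).
\]
Then $U_k=U_k'+U_k''-\E U_k''$, and $\E|U_k''|^j\lesssim v\tau^{j-p}$ for $j=1,2$. Fix a $1$-Lipschitz function $\chi$ with $1_{\{|x|\ge\tau\}}\le\chi(x)\le1_{\{|x|>\tau-1\}}$.

Let $L_*\asymp r_1^2\log N$ be a dyadic length, and put $\Theta=\max_{|I|=L_*}\sum_{k\subset I}|U_k''|$. We claim that
\begin{equation}\label{eq:Theta}
\|\Theta\|_{q_1}\lesssim A.
\end{equation}
Let $\mathcal E$ be the event that some dyadic $I$ of length $L_*$ contains more than $2n_0$ cells with $|U_k|>\tau$. For each such $I$, apply \eqref{eq:multi} to $\min\{1,(\sum\chi(U_k)-n_0)_+\}$, where the sum runs over the even, or the odd, cells of $I$. Since $L_*\tau^{-p}$ is at most a negative power of $N$, a large constant $n_0$ gives
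\[
\P(\mathcal E)\lesssim N(CL_*\tau^{-p})^{n_0}+Nv^{-p}\lesssim N^{-1/2}.
\]
Here we used $v\gtrsim A^{3/2}$. Now $\Theta\le O_v(2n_0+1_{\mathcal E}L_*/v)$ and $L_*/v\lesssim A^{3\nu}$. So \eqref{eq:Theta} follows from \eqref{eq:OL} and H\"older's inequality, provided that $A^{3\nu}\le N^{(1/q_1-1/q_2)/2}$.

For every dyadic length $L\ge v$,
\begin{equation}\label{eq:ThetaL}
\Theta_L:=\max_{|I|=L}\sum_{k\subset I}|U_k''-\E U_k''|\lesssim(1+L/L_*)\Theta+L\tau^{1-p}.
\end{equation}
Moreover, $r_1^2\tau^{1-p}\log N\lesssim A$, because $p>2$.

Write $h_I(k)$, $e_r(k)$ and $\eta(k)$ for the values of these functions on cell $k$. Put $\xi'_I=\sum_kh_I(k)U_k'$ and $\xi''=\xi-\xi'$. Let $Y'(r)$ be the flow defined by $\xi'$ and $\zeta=\xi''\cos\phi(r_1)$, and let $\Gamma_I',\Delta',\Delta_0'$ be the associated quantities. Thus
\begin{equation}\label{eq:Yprime}
Y'(r)=\sum_kU_k'e_r(k)+\sum_k(U_k''-\E U_k'')e_{r_1}(k)+G\sin\phi(r),\qquad Y'(r_1)=Y(r_1).
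\end{equation}

\medskip\noindent\textbf{Step 3: times $r\le r_0$.}
Let $y_I=\sum_kh_I(k)x_k$. Suppose that $\Omega_L$ bounds the absolute sum of the $x_k$ over any run of cells inside a dyadic interval of length $L$. Let $\Pi_Ly$ keep the coordinates of $y$ with $|I|\le L$ and $I\ne*$. It corresponds to the difference between the linear interpolations at meshes $v$ and $L$, so $\|\Pi_Ly\|_\star\le2\Omega_L$. Also $\|y\|_\star\le\Omega_B$. With $\mu_L=1-\cos\min\{\pi/2,rL^{-1/2}\}$, summation by parts gives
\[
(1-\cos\phi(r))y=\sum_{L<B}(\mu_L-\mu_{2L})\Pi_Ly+\mu_By.
\]
Here $0\le\mu_L-\mu_{2L}\le\mu_L\le r^2/L$, and the difference vanishes if $L<r^2/5$. Therefore, for $r\le r_1$,
\[
\|(1-\cos\phi(r))y\|_\star\lesssim\sum_{L\ge r^2/5}r^2L^{-1}\Omega_L,
\]
where the sum is over dyadic lengths $L>v$.

For $y=\xi$ and $r=r_0$, the $L^q$ norm of the right side is $\lesssim r_0^{1+2\ve}+A\lesssim A$ by \eqref{eq:OL}. For $y=\xi''$ and $r\in\{r_0,r_1\}$, it is $\lesssim A$ by \eqref{eq:Theta} and \eqref{eq:ThetaL}. By \eqref{eq:norm}, the $L^q$ norm of $\|G\sin\phi(r_0)\|_\star$ is $\lesssim r_0(\log N)^{3/2}\lesssim A$. Since
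\[
\xi-Y'(r_0)=(1-\cos\phi(r_0))\xi+(\cos\phi(r_0)-\cos\phi(r_1))\xi''-G\sin\phi(r_0),
\]
we obtain
\begin{equation}\label{eq:step3}
\cW_q(\xi,Y'(r_0))\lesssim A.
\end{equation}

\medskip\noindent\textbf{Step 4: expansion for $r_0\le r\le r_1$.}
We use Lemma \ref{lem:exp} with the cells as blocks, $m=1$, $V_l=U_l'/(2\tau)$ and $\theta=2\tau\omega\le N^{-\delta/2}$. Fix $K$ so large that $N^2\theta^{K+1}\le1$. Let $E_k$ be the event that $|U_l|>\tau$ for some $l\in\Lambda_k$. We first show that
\begin{equation}\label{eq:straddle}
\sum_k\E|U_k'|1_{E_k}\lesssim n_*\sqrt v.
\end{equation}
The centering constant in $U_k'$ is $\lesssim v\tau^{1-p}\le\sqrt v$, and $\sum_k\P(E_k)\lesssim n_*$. So it is enough to estimate $\E|\psi(U_k)|1_{\{|U_l|>\tau\}}$ for $l\in\Lambda_k$. The terms with $l=k$ sum to $O(n_*)$ by \eqref{eq:tau}. For $l\ne k$, let $U_k^\circ$ be $U_k$ without its first and last $d=\lceil\sqrt v\rceil$ summands. Then $|\psi(U_k)|\le2d+\min(|U_k^\circ|,\tau)$, and \eqref{eq:cov} gives
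\[
\E|\psi(U_k)|\chi(U_l)\lesssim\sqrt v\,\P(|U_l|>\tau-1)+\tau R(d).
\]
This proves \eqref{eq:straddle}, because
\begin{equation}\label{eq:small}
(N/v)\,\tau R(d)\lesssim A^{(p+1)\nu}\le A^{1-\nu}\asymp\sqrt v.
\end{equation}

Let $F$ be $\Phi_r$ evaluated at the sum of the first two terms of \eqref{eq:Yprime}. Let $F_k$ be obtained from $F$ by replacing the random variables $U_l''$, $l\in\Lambda_k$, with zero. We regard $F_k$ as a function of $(V_l)_{l\in\Lambda_k}$ and $X^{\rm out}$. The variables $U_l'$ and $U_l''$ are $(\tau+1)$-Lipschitz in each summand. So \eqref{eq:ibp} and the bounds following it show that $F_k$ satisfies the hypothesis of Lemma \ref{lem:exp}. Outside $E_k$, the function $F_k$ and its derivatives in the directions $e_r(l)$ agree with those of $F$. By H\"older's inequality,
\begin{equation}\label{eq:cum2}
|\kappa(U_k',U_{l_1}',\dots,U_{l_n}')|\lesssim\max_l\E|U_l'|^{n+1}\lesssim\tau^{n-1}v.
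\end{equation}
Apply Lemma \ref{lem:exp} to $F_k$, and then replace $F_k$ by $F$ in every term. Since $\tau\omega\le1$ and $v\omega\le\sqrt v$, we find
\[
|\E[(U_k'-P_k)\Phi(Y')]|\lesssim\rho_k:=\tau R(d)+\tau\theta^{K+1}+\E|U_k'|1_{E_k}+\sqrt v\,\P(E_k),
\]
where
\[
P_k=\sum_{n=1}^K\frac1{n!}\sum_{l\in\Lambda_k^n}\kappa(U_k',U_{l_1}',\dots,U_{l_n}')H(l_1,\dots,l_n).
\]
By \eqref{eq:straddle} and \eqref{eq:small}, $\sum_k\rho_k\lesssim n_*\sqrt v$. Define
\[
M_I=\sin\phi_I\sum_kh_I(k)\big(P_k-v\,\eta(k)\big)=\sin\phi_I\sum_kh_I(k)P_k-G_I\cos\phi_I.
\]
Taking the supremum over $\Phi$ for each $I$,
\begin{equation}\label{eq:rem2}
\|\Delta_0'\|_1\lesssim\sum_k\rho_k\sum_{I\supset k,\ I\text{ active}}\frac r{|I|}\lesssim\frac{n_*\sqrt v}r\lesssim N^{(2p+1)\delta}A^{-\nu}.
\end{equation}

\medskip\noindent\textbf{Step 5: the speed for $r_0\le r\le r_1$.}
By \eqref{eq:clock} and the decay of $\sigma_{ij}$, we have $|\Cov(U_k,U_l)-v1_{\{k=l\}}|\lesssim v^{(3-p)_+}\log N$. Also $\|U_k-U_k'\|_2^2\lesssim v\tau^{2-p}$. Since $v,\tau\ge A^{1/2}$, it follows that
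\[
|\Cov(U_k',U_l')-v1_{\{k=l\}}|\lesssim vN^{-c_1}
\]
for some $c_1>0$ depending only on $p$. Combine this with \eqref{eq:cum2} and $\sin\phi_I\sum_k|h_I(k)|\le r/v$. For fixed $s$ we get $\|M_I\|_s\lesssim r\omega N^{-c_1}+r\omega^2\tau$. Hence
\begin{equation}\label{eq:main2}
\big\|\max|M_I|\big\|_q\lesssim N^{2\ve}(N^{-c_1}+\tau/r).
\end{equation}

Next, $\Gamma_I'=\Gamma_I-\xi_I''\sin\phi_I$. By \eqref{eq:ThetaL}, for active $I$,
\[
|\xi_I''|\sin\phi_I\le r\Theta_{|I|}/|I|\lesssim(\Theta+A)/r.
\]
Together with \eqref{eq:tail} and \eqref{eq:Theta}, this yields $\|\Delta'\|_{q_1}\lesssim N^\ve+A/r\lesssim N^\delta$. Define $b\in(0,1]$ by $1/q=b+(1-b)/q_1$. Interpolation with \eqref{eq:rem2} gives
\[
\|\min(\Delta_0',\Delta')\|_q\le\|\Delta_0'\|_1^b\,\|\Delta'\|_{q_1}^{1-b}\lesssim N^{(2p+1)\delta}A^{-b\nu}.
\]
By \eqref{eq:split0}, $\Delta'\le\E[\max|M_I|\mid Y']+\min(\Delta_0',\Delta')$. So Lemma \ref{lem:flow} and \eqref{eq:main2} imply
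\begin{equation}\label{eq:step5}
\cW_q(Y'(r_0),Y'(r_1))\lesssim N^{3\ve}\big(r_1N^{-c_1}+\tau+r_1N^{(2p+1)\delta}A^{-b\nu}\big)\lesssim A,
\end{equation}
provided that $\delta$ is small compared with $c_1$ and $b\nu$, and $\ve$ is small compared with $\delta$.

\medskip\noindent\textbf{Conclusion.}
Since $Y'(r_1)=Y(r_1)$, adding \eqref{eq:step3}, \eqref{eq:step5} and \eqref{eq:step1} gives $\cW_q(\xi,G)\lesssim A$. \qed

\subsection{Proof of Proposition \ref{prop:lower}}
Let $h$ be a large integer. Put $n=\lfloor(N/(h+1))^{1/p}\rfloor$ and $k=\lfloor N/((h+1)n)\rfloor$, so that $kn^{1-p}\to1$. Choose $k$ blocks of $n$ indices, separated by gaps of length $hn$. Let $\chi_j\in[0,1]$ be a $1$-Lipschitz function of the absolute value of the $j$th block sum, equal to $1$ above $c_0n$ and to $0$ below $c_0n/2$. By \eqref{eq:multi} and \eqref{eq:runs},
\[
\E\prod_j(1-\chi_j)\le\exp(-c_0kn^{1-p})+2C_*k(hn)^{1-p}\longrightarrow e^{-c_0}+2C_*h^{1-p}.
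\]
Fix $h$ so that the limit is less than one. Then, with probability bounded below, $S$ has an increment of absolute value at least $c_0n/2$ over a time interval of length $O(n)$. With probability tending to one, all such increments of a Brownian motion on $[0,B]$ are $O(\sqrt{n\log N})$. In every coupling, the uniform distance therefore exceeds $c_0n/8$ with probability bounded below. Since $n\asymp N^{1/p}$, the claim follows from \eqref{eq:clock}. \qed

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

Write $W=W_N$ and $\theta_i=J_{B_i/B}$. For $g\in\sM$, Barbour's Stein equation has a solution $f$ with $\|f''(w)\|\lesssim\|g\|_\sM(1+\|w\|_\infty)$; see \cite{B90} and \cite[Lemmas 4.1 and 4.3]{LNN}. With $Z$ independent of $W$, it gives $\E g(W)-\E g(Z)=E_1+E_2$, where
\begin{align*}
E_1&=\E\Big[B^{-1}\sum_{i,j}\sigma_{ij}f''(W)[\theta_i,\theta_j]-f'(W)[W]\Big],\\
E_2&=\E\Big[f''(W)[Z,Z]-B^{-1}\sum_{i,j}\sigma_{ij}f''(W)[\theta_i,\theta_j]\Big].
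\end{align*}
By \cite[Propositions 5.5 and 5.6]{LNN}, \eqref{eq:fcb} implies
\[
|E_1|\lesssim\|g\|_\sM NB^{-3/2}\Big(1+\sum_{m\le N}mR(m)\Big).
\]
That estimate uses only the Lipschitz continuity of $g''$, and not \eqref{eq:smooth}. Lemma \ref{lem:FN} and \eqref{eq:clock} give $\E\|W\|_\infty\lesssim1$. So the next lemma, applied to $\Psi=f''(W)$, completes the proof. Its point is that \eqref{eq:smooth} always holds on average.

\begin{lem}
Every bounded symmetric bilinear form $\Psi$ on $D$ satisfies
\[
\Big|\E\Psi[Z,Z]-B^{-1}\sum_{i,j}\sigma_{ij}\Psi[\theta_i,\theta_j]\Big|\lesssim\|\Psi\|N^{-1/2}\sum_{d<N}(1+d)^{1/2}R(d).
\]
\end{lem}

\begin{proof}
The space $D$ is a closed unital algebra of bounded functions, so it can be identified with the algebra of continuous functions on a compact space. Grothendieck's theorem \cite[Section 2]{Pi} provides a positive linear functional $\mathfrak m$ on $D$, with $\mathfrak m(1)=1$, such that
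\begin{equation}\label{eq:GT}
|\Psi[x,y]|\lesssim\|\Psi\|\,\mathfrak m(x^2)^{1/2}\,\mathfrak m(y^2)^{1/2}\qquad(x,y\in D).
\end{equation}
Let $j(i)$ be any indices with $|j(i)-i|\le d$. By \eqref{eq:clock}, for each $t$ only $O(1+d)$ values of $i$ have $\theta_i(t)\ne\theta_{j(i)}(t)$. Thus $\sum_i\mathfrak m((\theta_i-\theta_{j(i)})^2)\lesssim1+d$. By \eqref{eq:GT} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:avg}
\sum_i\sup_{\|x\|_\infty\le1}|\Psi[x,\theta_i-\theta_{j(i)}]|\lesssim\|\Psi\|\sqrt{N(1+d)}.
\end{equation}
Within the stated error, we may therefore replace $\theta_j$ by $\theta_i$ in the double sum. It becomes $B^{-1}\sum_i(B_{i+1}-B_i)\Psi[\theta_i,\theta_i]$.

Let $a_k$ be as in Section \ref{sec:flow}, and put $u_k=B_{a_k}/B$. Using \eqref{eq:avg} twice more, replace $\theta_i$ by $J_{u_{k+1}}$ for $a_k\le i<a_{k+1}$. The sum is now
\[
\sum_k(u_{k+1}-u_k)\Psi[J_{u_{k+1}},J_{u_{k+1}}]=\E\Psi[\hat Z,\hat Z],\qquad\hat Z=\sum_k(Z(u_{k+1})-Z(u_k))J_{u_{k+1}}.
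\]
Finally, $\E(Z(t)-\hat Z(t))^2\lesssim1/N$ for all $t$, so $\E\,\mathfrak m((Z-\hat Z)^2)\lesssim1/N$. By \eqref{eq:GT}, $|\E\Psi[Z-\hat Z,Z+\hat Z]|\lesssim\|\Psi\|N^{-1/2}$.
\end{proof}

\end{document}
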